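\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{restateA}{Theorem~\ref{thm:main}}
\newtheorem*{restateB}{Theorem~\ref{thm:equality}}
\newtheorem*{restateC}{Theorem~\ref{thm:dent}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Levine--Weinberger inequality on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Weinberger proved that the $(k+n)$th Neumann eigenvalue of a convex domain in $\R^n$ is at most its $k$th Dirichlet eigenvalue. We prove this inequality for all convex domains in the sphere $S^n$. The shift $n$ is optimal, and equality occurs only for lunes of angle at least $\pi/2$. The proof uses the derivatives of a Dirichlet eigenfunction along rotations as trial functions, and it reduces the problem to a Perron--Frobenius property of one symmetric matrix. We also show that, in every dimension $n\ge2$, the inequality fails for some nonconvex domains inside a hemisphere.
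\end{abstract}

\maketitle

\section{Introduction}

We study how many Neumann eigenvalues of a domain $M$ in the round sphere $S^n$, $n\ge2$, must lie below its $k$th Dirichlet eigenvalue. The Neumann and Dirichlet eigenvalues of the Laplacian, repeated according to multiplicity, are written
\[
0=\mu_1<\mu_2\le\cdots\qquad\text{and}\qquad 0<\lambda_1<\lambda_2\le\cdots.
\]
For convex domains in $\R^n$ the answer is classical. The inequality
\begin{equation}\label{eqn:LW}
\mu_{k+n}\le\lambda_k,\qquad k\ge1,
\end{equation}
was proved by Payne \cite{Payne} for $n=2$ and by Levine and Weinberger \cite{LW} for all $n$.

Friedlander \cite{Friedlander} used the Dirichlet-to-Neumann map to prove that $\mu_{k+1}\le\lambda_k$ for Euclidean domains without any convexity assumption; see also \cite{Filonov}. It is conjectured that \eqref{eqn:LW} also holds without convexity. Rohleder \cite{Rohleder,RohlederStrict} confirmed this for simply connected planar domains, by an argument that was later recast in terms of differential forms \cite{FGM,HMZ}. Tang and Zhang \cite{TZ} proved that $\mu_3<\lambda_1$ for all planar Lipschitz domains, and Filonov \cite{FilonovLarge,FilonovThree} has obtained partial results in higher dimensions.

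Positive curvature changes the picture. Mazzeo \cite{Mazzeo} extended Friedlander's inequality to symmetric spaces of noncompact type, but pointed out that it fails for spherical caps larger than a hemisphere. Ashbaugh and Levine \cite{AL} proved that $\mu_{k+1}\le\lambda_k$ for spherical domains whose boundary has nonnegative mean curvature. For convex spherical domains, Hsu and Wang \cite{HW} obtained an inequality in which the shift of the index is about $n/2$. This is the closest earlier result known to us, and it leaves open whether the full shift $n$ is available on the sphere. We show that it is.

By a \emph{convex domain} in $S^n$ we mean a set $M=C\cap S^n$, where $C\subsetneq\R^{n+1}$ is a nonempty open convex cone. No smoothness of the boundary is assumed.

\begin{mytheorem}\label{thm:main}
If $M\subset S^n$ is a convex domain, then $\mu_{k+n}\le\lambda_k$ for every $k\ge1$.
\end{mytheorem}

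The shift cannot be increased, since the hemisphere has $\mu_{n+1}=\lambda_1=n<\mu_{n+2}$. In fact, we can list all the domains for which equality occurs. A \emph{lune of angle} $\alpha\in(0,\pi]$ is a rotated copy of
\[
L_\alpha=\{(z,y)\in S^n\subset\mathbb{C}\times\R^{n-1}:\ z\neq0,\ 0<\arg z<\alpha\}.
\]
Thus the lunes are the nonempty intersections of two open hemispheres, and $L_\pi$ is a hemisphere.

\begin{mytheorem}\label{thm:equality}
A convex domain $M\subset S^n$ satisfies $\mu_{k+n}=\lambda_k$ for some $k$ if and only if it is a lune of angle $\alpha\ge\pi/2$.
\end{mytheorem}

In view of the Euclidean conjecture and of Mazzeo's example, one might expect that \eqref{eqn:LW} holds for every domain contained in a hemisphere. This is false.

\begin{mytheorem}\label{thm:dent}
For every $n\ge2$ there is a smooth domain $M\subset S^n$, diffeomorphic to a ball and with closure in an open hemisphere, such that
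\[
\mu_{\lceil n/2\rceil+2}>\lambda_1.
\]
In particular, $\mu_{n+1}>\lambda_1$.
\end{mytheorem}

Taking $n=2$ shows that the planar theorems of \cite{Rohleder,TZ} do not carry over to the hemisphere.

\begin{mycorollary}
An open hemisphere of $S^2$ contains a smooth, simply connected domain with $\mu_3>\lambda_1$.
\end{mycorollary}

We phrase our boundary computation in terms of the complete Dirichlet-to-Neumann map $\Pi$ of Joshi and Lionheart \cite{JL}, in the invariant form given by Sharafutdinov and Shonkwiler \cite{SS}. The computation resembles \cite{SS} in two respects. First, the whole normal derivative of a form $\omega$ is encoded by the boundary forms $i^*\!\star d\omega$ and $i^*\delta\omega$. Second, boundary identities are obtained by applying to a solution an operator that commutes with the Laplacian. Here the frequency is nonzero. If $\phi$ is a Dirichlet eigenfunction, then $d\phi$ lies in the kernel of $\Pi$, and this determines the Cauchy data of the solution $\iota_Xd\phi$ for every rotation field $X$.

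Derivatives of eigenfunctions are the trial functions of \cite{Payne,LW}, and they have been used on spheres in \cite{AL,HW}. The difficulty on the sphere is that a rotation field does not, in general, have constant length. This adds to the energy of $\iota_Xd\phi$ a term whose average over all rotations is zero. We express that term through a symmetric $(n+1)\times(n+1)$ matrix $P$. The new observation is that convexity makes the largest eigenvalue of $P$ dominate all the others in absolute value. The $n$ rotations that move the corresponding eigenvector then supply the $n$ extra Neumann eigenvalues.

Our argument uses convexity essentially, and it says nothing about the Euclidean conjecture for nonconvex domains. We also do not know whether the shift $1$ survives for every domain in a hemisphere, or whether Theorem~\ref{thm:main} holds for convex domains in hyperbolic space when $n\ge3$.

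\section{The operator $\Pi$ at frequency $\lambda$}\label{sec:Pi}

In this section $M\subset S^n$ is a domain with smooth boundary, except where stated otherwise. Let $i:\partial M\to\overline M$ be the inclusion and $\nu$ the outward unit normal, which we also regard as a vector in $\R^{n+1}$. The shape operator is $SV=\nabla_V\nu$ and the mean curvature is $H=\tr S$, so that $S\ge0$ when $M$ is convex. We use the nonnegative Laplacian $\Delta=d\delta+\delta d$, and we write $\delta_\partial$ and $\dv_\partial$ for the codifferential and divergence on $\partial M$. All functions are real.

For forms satisfying $\Delta\omega=\lambda\omega$, the complete Dirichlet-to-Neumann map is the correspondence
\[
\Pi_\lambda:\begin{pmatrix}i^*\omega\\ i^*\!\star\omega\end{pmatrix}\longmapsto
\begin{pmatrix}i^*\!\star d\omega\\ i^*\delta\omega\end{pmatrix}.
\]
Since our $\lambda$ will be a Dirichlet eigenvalue, we regard $\Pi_\lambda$ as a linear relation, which may be multivalued. On functions it reduces to the classical map $\Phi_\lambda:i^*u\mapsto i^*\!\star du$. Put
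\[
Q(u,w)=\int_M\big(\ip{du}{dw}-\lambda uw\big),\qquad Q(u)=Q(u,u).
\]
If $u$ is smooth up to the boundary and $\Delta u=\lambda u$, then Green's formula gives
\begin{equation}\label{eqn:green}
Q(u)=\int_{\partial M}u\,\partial_\nu u.
\end{equation}
Hence $Q$, restricted to solutions, is the quadratic form of $\Phi_\lambda$.

The passage from the data of $\Pi_\lambda$ to the normal derivative is explicit for $1$-forms.

\begin{lemma}\label{lem:normal}
Let $\omega$ be a smooth $1$-form on $\overline M$ and let $f=\omega(\nu)$. For every vector $V$ tangent to $\partial M$,
\begin{align*}
(\nabla_\nu\omega)(V)&=d\omega(\nu,V)+Vf-\omega(SV),\\
(\nabla_\nu\omega)(\nu)&=-\delta\omega+\delta_\partial\, i^*\omega-Hf.
\end{align*}
\end{lemma}

\begin{proof}
The first formula follows from
\[
d\omega(\nu,V)=(\nabla_\nu\omega)(V)-(\nabla_V\omega)(\nu)
\quad\text{and}\quad
(\nabla_V\omega)(\nu)=Vf-\omega(SV).
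\]
For the second, let $(V_j)$ be an orthonormal frame of $\partial M$. Then
\[
-\delta\omega=(\nabla_\nu\omega)(\nu)+\sum_j(\nabla_{V_j}\omega)(V_j),
\]
and the sum equals $-\delta_\partial\, i^*\omega+Hf$.
\end{proof}

Now let $\phi$ be a Dirichlet eigenfunction with eigenvalue $\lambda$, and put $f=\partial_\nu\phi$. The form $\omega=d\phi$ satisfies $\Delta\omega=\lambda\omega$ and
\[
i^*\omega=0,\qquad i^*\!\star d\omega=0,\qquad i^*\delta\omega=\lambda\, i^*\phi=0.
\]
In other words, its boundary values lie in the kernel of $\Pi_\lambda$. Lemma~\ref{lem:normal} becomes
\begin{equation}\label{eqn:kernel}
(\nabla_\nu\omega)(V)=Vf,\qquad(\nabla_\nu\omega)(\nu)=-Hf.
\end{equation}

A skew-symmetric $(n+1)\times(n+1)$ matrix $A$ defines the rotation field $X(x)=Ax$ on $S^n$. Set
\[
u_A=\iota_Xd\phi=X\phi.
\]
Rotations commute with $\Delta$, so $\Delta u_A=\lambda u_A$. To express the energy of $u_A$, define the linear map $P:\R^{n+1}\to\R^{n+1}$ by
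\begin{equation}\label{eqn:P}
Pv=-\int_{\partial M}f(x)^2\,\ip{\nu(x)}{v}\,x\,d\sigma(x).
\end{equation}

\begin{lemma}\label{lem:energy}
Along $\partial M$, write $X=a\nu+Y$ with $Y$ tangent to $\partial M$. Then
\[
Q(u_A)=-\frac12\int_{\partial M}f^2\big(Ha^2+\ip{SY}{Y}\big)-\frac12\tr(A^TAP).
\]
\end{lemma}

\begin{proof}
On the boundary we have $u_A=af$. Since $\ip{\nabla_\nu X}{\nu}=\ip{A\nu}{\nu}=0$, equation \eqref{eqn:kernel} gives
\[
\partial_\nu u_A=(\nabla_\nu\omega)(X)+\omega(\nabla_\nu X)=Yf-Haf.
\]
Inserting this in \eqref{eqn:green} and integrating by parts on $\partial M$, we obtain
\begin{equation}\label{eqn:byparts}
Q(u_A)=-\int_{\partial M}f^2\Big(Ha^2+\frac12\dv_\partial(aY)\Big).
\end{equation}
Because $A$ is skew-symmetric,
\[
0=\sum_j\ip{\nabla_{V_j}X}{V_j}=\dv_\partial Y+Ha.
\]
Differentiating $a=\ip{Ax}{\nu}$ along $Y=Ax-a\nu$ yields
\[
Ya=\ip{AY}{\nu}+\ip{Y}{SY}=-\ip{Ax}{A\nu}+\ip{SY}{Y}.
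\]
Therefore
\[
\dv_\partial(aY)=-Ha^2+\ip{SY}{Y}-\ip{Ax}{A\nu}.
\]
By \eqref{eqn:P} we have $\int_{\partial M}f^2\ip{Ax}{A\nu}=-\tr(A^TAP)$. Substitution in \eqref{eqn:byparts} completes the proof.
\end{proof}

We also need Rellich's identity, which expresses $P$ by integrals over the interior.

\begin{lemma}\label{lem:rellich}
Let $M$ be a Lipschitz domain, and suppose that $\phi\in H^2(M)\cap H^1_0(M)$ satisfies $\Delta\phi=\lambda\phi$. Put $f=\partial_\nu\phi\in L^2(\partial M)$. For every smooth vector field $Z$ on $S^n$,
\begin{equation}\label{eqn:rellich}
\int_{\partial M}f^2\ip{Z}{\nu}=\int_M\Big(2\ip{\nabla_{\nabla\phi}Z}{\nabla\phi}-\big(|\nabla\phi|^2-\lambda\phi^2\big)\dv Z\Big).
\end{equation}
The matrix $P$ defined by \eqref{eqn:P} is symmetric, and each of its entries is the right side of \eqref{eqn:rellich} for a field $Z$ independent of $M$ and $\phi$.
\end{lemma}

\begin{proof}
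The integrand on the right is the divergence of the $W^{1,1}$ field
\[
2(Z\phi)\nabla\phi-\big(|\nabla\phi|^2-\lambda\phi^2\big)Z.
\]
The traces of $\phi$ and $\nabla\phi$ are $0$ and $f\nu$, so the divergence theorem gives \eqref{eqn:rellich}.

For $Z(x)=Ax$ with $A$ skew-symmetric, the right side vanishes. Thus $\tr(AP)=0$ for all such $A$, which means that $P$ is symmetric. For
\[
Z(x)=-\ip{w}{x}\big(v-\ip{v}{x}x\big),
\]
the left side of \eqref{eqn:rellich} is $\ip{Pv}{w}$.
\end{proof}

\begin{remark}
Since $\ip{\nu(x)}{x}=0$, the matrix $P$ has trace zero. The last term in Lemma~\ref{lem:energy} therefore cancels when we sum over an orthonormal basis of skew-symmetric matrices. This recovers the shift $1$ of \cite{AL} under the hypothesis $H\ge0$. To gain more, we must select the rotations according to $P$.
\end{remark}

\section{Obtaining the shift $n$ from $\Phi_\lambda$}\label{sec:shift}

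From now until Section~\ref{sec:lunes}, $M=C\cap S^n$ is a convex domain. Central projection identifies $M$, near any boundary point, with a convex subset of $\R^n$, so $M$ is a Lipschitz domain. At almost every $x\in\partial M$ the cone $C$ has a unique supporting hyperplane, namely $\nu(x)^\perp$. We call such points \emph{regular}.

\begin{restateA}
If $M\subset S^n$ is a convex domain, then $\mu_{k+n}\le\lambda_k$ for every $k\ge1$.
\end{restateA}

The spectra of lunes are explicit, and we treat them in Section~\ref{sec:lunes}. For all other convex domains we prove more.

\begin{proposition}\label{prop:strict}
If the convex domain $M$ is not a lune, then $\mu_{k+n}<\lambda_k$ for every $k\ge1$.
\end{proposition}

Fix $k$ and put $\lambda=\lambda_k$. The proposition is a consequence of three lemmas. The first is the counting argument of Friedlander \cite{Friedlander} and Filonov \cite{Filonov}.

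\begin{lemma}\label{lem:count}
Suppose that $Q$ is negative definite on an $m$-dimensional space $U\subset H^1(M)$ of solutions of $\Delta u=\lambda u$. Then $\mu_{k+m}<\lambda_k$.
\end{lemma}

The second extends what we need from Lemma~\ref{lem:energy} to domains with nonsmooth boundary.

\begin{lemma}\label{lem:convexenergy}
There is a Dirichlet eigenfunction $\phi\in H^2(M)$ with eigenvalue $\lambda$ such that, for every skew-symmetric $A$,
\[
Q(u_A)\le-\frac12\tr(A^TAP).
\]
\end{lemma}

The third, proved in Section~\ref{sec:P}, is the main step.

\begin{lemma}\label{lem:perron}
Suppose that $M$ is not a lune, and let $P$ be defined by a Dirichlet eigenfunction $\phi\in H^2(M)$. Then $P$ has a simple eigenvalue $p>0$, and all its other eigenvalues lie in $(-p,p)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Choose $\phi$ as in Lemma~\ref{lem:convexenergy}, and let $e$ be a unit vector with $Pe=pe$. For $v\in e^\perp$ put $A_v=ve^T-ev^T$. Then
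\[
A_v^TA_v=|v|^2ee^T+vv^T.
\]
Lemmas~\ref{lem:convexenergy} and~\ref{lem:perron} show that, for $v\neq0$,
\[
Q(u_{A_v})\le-\frac12\big(p|v|^2+\ip{Pv}{v}\big)<0.
\]
The linear map $v\mapsto u_{A_v}$ is therefore injective, and its image is an $n$-dimensional space of $H^1$ solutions on which $Q$ is negative definite. Now apply Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $E$ be the span of the first $k$ Dirichlet eigenfunctions, so that $Q\le0$ on $E$. If $u\in U$ and $w_0\in H^1_0(M)$, then $Q(u,w_0)=0$. It follows that $E\cap U=0$ and that
\begin{equation}\label{eqn:split}
Q(w_0+u)=Q(w_0)+Q(u)\le Q(u)\qquad(w_0\in E,\ u\in U).
\end{equation}

Suppose that $\mu_{k+m}\ge\lambda$. Fewer than $k+m$ Neumann eigenvalues lie below $\lambda$, so some nonzero $w=w_0+u\in E\oplus U$ is $L^2$-orthogonal to all the corresponding eigenfunctions. Then $Q(w)\ge0$, with equality only if $w$ is a Neumann eigenfunction with eigenvalue $\lambda$. By \eqref{eqn:split}, equality holds and $u=0$.

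Thus $w\in H^1_0(M)$, and $Q(w,\eta)=0$ for every $\eta\in H^1(M)$. The extension of $w$ by zero then solves $\Delta w=\lambda w$ on all of $S^n$. It is real analytic and vanishes on an open hemisphere, so $w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:convexenergy}]
We first approximate $M$ from inside by smooth convex domains. The cone $C$ meets its dual cone
\[
C^*=\{w:\ip{w}{y}\ge0\text{ for all }y\in C\}.
\]
Indeed, otherwise the separation theorem would give a vector $w\ne0$ with $\ip{w}{\cdot}$ positive on $C$ and nonpositive on $C^*$. Then $w\in C^*$, and hence $|w|^2\le0$.

Choose a unit vector $e_0\in C\cap C^*$ and identify $e_0^\perp$ with $\R^n$. Then
\[
C=\{te_0+y:\ y\in\R^n,\ t>g(y)\}
\]
for a finite, nonnegative, convex function $g$ that is positively homogeneous of degree one. Let $\tilde g_j(y)$ be the average of $g(Ry)$ over $R\in SO(n)$, with respect to smooth probability densities concentrating at the identity. These functions are convex, homogeneous, and smooth away from $0$, and they tend to $g$ uniformly on the unit sphere. Choose numbers $\varepsilon_j\to0$ with $\varepsilon_j>\max_{|y|=1}|\tilde g_j-g|$, and put
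\[
M_j=\{te_0+y\in S^n:\ t>\tilde g_j(y)+\varepsilon_j|y|\}.
\]
Each $M_j$ is a convex domain with smooth boundary contained in $M$. Every compact subset of $M$ lies in $M_j$ for all large $j$.

Domain monotonicity and the density of $C_c^\infty(M)$ in $H^1_0(M)$ give $\lambda_k(M_j)\to\lambda$. Let $\phi_j$ be an $L^2$-normalized Dirichlet eigenfunction of $M_j$ for $\lambda_k(M_j)$, extended by zero. A subsequence converges weakly in $H^1_0(M)$ and strongly in $L^2(M)$ to a normalized solution $\phi$ of $\Delta\phi=\lambda\phi$. Since
\[
\|d\phi_j\|^2=\lambda_k(M_j)\longrightarrow\lambda=\|d\phi\|^2,
\]
the convergence is strong in $H^1_0(M)$.

Let $P_j$ be the matrix \eqref{eqn:P} for $(M_j,\phi_j)$. By Lemma~\ref{lem:rellich}, $P_j$ converges to the matrix $P'$ whose entries are the corresponding interior integrals for $(M,\phi)$. On $\partial M_j$ we have $S\ge0$ and $H\ge0$, so Lemma~\ref{lem:energy} yields
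\[
\int_{M_j}|d(X\phi_j)|^2\le\lambda_k(M_j)\int_{M_j}(X\phi_j)^2-\frac12\tr(A^TAP_j).
\]
Moreover, $X\phi_j\to X\phi=u_A$ in $L^2(M)$. By weak lower semicontinuity on relatively compact open subsets of $M$, followed by exhaustion, we conclude that $u_A\in H^1(M)$ and
\[
Q(u_A)\le-\frac12\tr(A^TAP').
\]

The rotation fields span every tangent space of $S^n$, so $\phi\in H^2(M)$. Lemma~\ref{lem:rellich} now applies to $(M,\phi)$ and shows that $P'=P$.
\end{proof}

\section{The spectrum of the matrix $P$}\label{sec:P}

The entries of $P$ have no definite sign. However, $P$ has the same nonzero spectrum as an integral operator on $\partial M$ whose kernel is nonnegative. We will use Jentzsch's theorem in the following form \cite[Theorem~V.6.6]{Schaefer}.

\begin{quote}
Let $m$ be a nonzero finite measure, and let $K$ be a bounded measurable kernel that is positive $m\times m$-almost everywhere. The spectral radius of the integral operator with kernel $K$ on $L^2(m)$ is positive. It is an algebraically simple eigenvalue, with an eigenfunction that is positive almost everywhere.
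\end{quote}

\begin{proof}[Proof of Lemma~\ref{lem:perron}]
Let $m$ be the finite measure $f^2\,d\sigma$ on $\partial M$. It gives positive mass to every nonempty relatively open subset of $\partial M$. For if $f$ vanished almost everywhere near a boundary point, then the extension of $\phi$ by zero would solve $\Delta\phi=\lambda\phi$ in a ball about that point. This extension would be analytic in the ball and zero on an open subset of it. Since $M$ is connected, $\phi$ would vanish identically.

Define $F:\R^{n+1}\to L^2(m)$ and $G:L^2(m)\to\R^{n+1}$ by
\[
(Fv)(x)=-\ip{\nu(x)}{v},\qquad Gh=\int_{\partial M}h(y)\,y\,dm(y).
\]
Then $P=GF$, whereas $T=FG$ is the integral operator with kernel
\[
\kappa(x,y)=-\ip{\nu(x)}{y}.
\]
Hence $P$ and $T$ have the same nonzero eigenvalues, with the same algebraic multiplicities. Since $\nu(x)^\perp$ supports $C$, we have $0\le\kappa\le1$.

We claim that the kernel of $T^2$,
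\[
K(x,z)=\int_{\partial M}\kappa(x,y)\,\kappa(y,z)\,dm(y),
\]
is positive whenever $x$ and $z$ are regular. Consider the relatively open set
\[
W=\partial M\setminus\big(\nu(x)^\perp\cup\nu(z)^\perp\big).
\]
The domain $M$ is contained in the lune
\[
L=\{y\in S^n:\ \ip{\nu(x)}{y}<0,\ \ip{\nu(z)}{y}<0\}.
\]
If $W$ were empty, the connected set $L$ would contain no boundary point of $M$, and so $M=L$. This is excluded, so $W\neq\emptyset$ and $m(W)>0$.

Let $y\in W$ be regular. Then $\kappa(x,y)>0$, because $y\notin\nu(x)^\perp$. If $\kappa(y,z)$ were zero, the hyperplane $\nu(y)^\perp$ would support $C$ at the regular point $z$. It would then coincide with $\nu(z)^\perp$, forcing $y\in\nu(z)^\perp$, contrary to $y\in W$. Thus $\kappa(y,z)>0$ as well, and the claim follows.

By Jentzsch's theorem, the spectral radius of $T^2$ is a simple eigenvalue $p^2$, where $p>0$, and it has a positive eigenfunction $h$. The matrix $P$ is symmetric, so its eigenvalues are real. Exactly one of them, counted with multiplicity, has absolute value $p$, and the others lie in $(-p,p)$. Finally, $T$ commutes with $T^2$, so $Th=\pm ph$. Since $Th\ge0$, the sign is positive, and the extreme eigenvalue of $P$ is $p$.
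\end{proof}

\section{Lunes and perturbed hemispheres}\label{sec:lunes}

It remains to examine the domains excluded from Proposition~\ref{prop:strict}. They supply the cases of equality in Theorem~\ref{thm:main}. Perturbing one of them gives the examples of Theorem~\ref{thm:dent}.

\subsection{The lunes $L_\alpha$}

Put $\tau=\pi/\alpha\ge1$. Let
\[
d_l=\binom{l+n-2}{l}
\]
be the dimension of the space of homogeneous polynomials of degree $l$ on $\R^{n-1}$. Thus $d_0=1$, and $d_l\ge d_1=n-1$ for $l\ge1$. The spectra of lunes are classical; we include a derivation for completeness.

\begin{lemma}\label{lem:lune}
The Neumann eigenvalues of $L_\alpha$ are the numbers
\[
s(s+n-1),\qquad s=j\tau+l,
\]
where $j,l\ge0$ are integers and each pair $(j,l)$ contributes multiplicity $d_l$. The Dirichlet eigenvalues are obtained by keeping only the pairs with $j\ge1$.
\end{lemma}

\begin{proof}
Let $q(y)$ be a homogeneous polynomial of degree $l$. The function $w=\operatorname{Re}(z^{j\tau})\,q(y)$ is Lipschitz on $L_\alpha$ and satisfies the Neumann condition on both faces. It is homogeneous of degree $s$, so writing the Euclidean Laplacian in polar coordinates gives
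\[
\Delta w=s(s+n-1)\,w-\operatorname{Re}(z^{j\tau})\sum_{r=1}^{n-1}\frac{\partial^2q}{\partial y_r^2}
\quad\text{on }L_\alpha.
\]
For fixed $j$, the Neumann Laplacian thus acts on these functions by a matrix that is triangular with respect to the degree of $q$, with the stated diagonal entries.

In the coordinates $(\arg z,y)$, where $|y|<1$, we have
\[
w=\cos(j\tau\arg z)\,(1-|y|^2)^{j\tau/2}q(y).
\]
These functions span a dense subspace of $L^2(L_\alpha)$, so there are no further eigenvalues. For the Dirichlet problem, use $\operatorname{Im}(z^{j\tau})$ with $j\ge1$.
\end{proof}

\begin{restateB}
A convex domain $M\subset S^n$ satisfies $\mu_{k+n}=\lambda_k$ for some $k$ if and only if it is a lune of angle $\alpha\ge\pi/2$.
\end{restateB}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:equality}]
By Proposition~\ref{prop:strict}, we may assume that $M=L_\alpha$. Write $\lambda_k=s(s+n-1)$, where $s\ge\tau\ge1$. By Lemma~\ref{lem:lune}, the number of Neumann eigenvalues at most $\lambda_k$ exceeds the number of Dirichlet eigenvalues at most $\lambda_k$ by
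\[
\sum_{l\le s}d_l\ge d_0+d_1=n.
\]
This completes the proof of Theorem~\ref{thm:main}.

Suppose that $\alpha\ge\pi/2$, so that $\tau\le2$. The Neumann eigenvalues strictly below $\lambda_1=\tau(\tau+n-1)$ have $j=0$ and $l\le1$. There are at most $n$ of them, so $\mu_{n+1}=\lambda_1$.

Now suppose that $\tau>2$. The multiplicity of the Dirichlet eigenvalue $\lambda_k$ is $\sum_{l\in I}d_l$, where $I$ is the set of nonnegative integers of the form $s-j\tau$ with $j\ge1$. Hence the number of Neumann eigenvalues strictly below $\lambda_k$ is at least
\[
k+\sum_{l<s}d_l-\sum_{l\in I}d_l.
\]
Every element of $I$ is less than $s-2$. The two integers in $[s-2,s)$ therefore lie outside $I$, and they are positive because $s>2$. The displayed number is thus at least $k+2(n-1)\ge k+n$, so $\mu_{k+n}<\lambda_k$.
\end{proof}

\subsection{Perturbations of the hemisphere}

On the hemisphere, $\lambda_1$ coincides with $\mu_2,\dots,\mu_{n+1}$. Denting the boundary at a few points raises some of these Neumann eigenvalues faster than it raises $\lambda_1$.

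\begin{restateC}
For every $n\ge2$ there is a smooth domain $M\subset S^n$, diffeomorphic to a ball and with closure in an open hemisphere, such that $\mu_{\lceil n/2\rceil+2}>\lambda_1$.
\end{restateC}

\begin{proof}
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. Write points of $S^n$ as $x=\cos\theta\,e_0+\sin\theta\,\xi$, where $\xi$ belongs to the equator $S^{n-1}\subset e_0^\perp$. Given a smooth function $h>0$ on $S^{n-1}$ with integral $1$, put
\[
M_\varepsilon=\{\theta<\pi/2-\varepsilon h(\xi)\}.
\]
For small $\varepsilon>0$, this is a smooth ball whose closure lies in the open hemisphere $M_0$.

On $M_0$, the eigenvalue $n$ has Dirichlet eigenfunction $x_0$ and Neumann eigenfunctions $x_1,\dots,x_n$. These $n+1$ functions have the same squared $L^2$ norm, which we call $c$.

Choose a smooth function $\chi(\theta)$ equal to $0$ near $0$ and to $1$ near $\pi/2$. Pull both eigenvalue problems back to $M_0$ by the diffeomorphisms
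\[
(\theta,\xi)\longmapsto\big(\theta-\varepsilon\chi(\theta)h(\xi),\,\xi\big).
\]
The resulting quadratic forms depend analytically on $\varepsilon$. By first-order perturbation theory \cite[Chapter~VII]{Kato}, the derivatives at $\varepsilon=0$ of the eigenvalues issuing from $n$ are the eigenvalues, on the corresponding eigenspace, of the first variation of $Q$ with $\lambda=n$.

Let $Z$ be the velocity field of the deformation, so that $Z=-h\nu$ on the equator. For a smooth solution $u$ of $\Delta u=nu$, the first variation is given by Hadamard's expression
\[
\int_{S^{n-1}}\big(|\nabla u|^2-nu^2\big)\ip{Z}{\nu}-2\,Q(u,Zu)
=\int_{S^{n-1}}h\,\big(nu^2-|\nabla u|^2+2(\partial_\nu u)^2\big).
\]
For $u=x_0$ it equals $1$, so
\[
\lambda_1(M_\varepsilon)=n+\varepsilon/c+o(\varepsilon).
\]
For $u=\ip{v}{x}$ with $v\perp e_0$, we have $\partial_\nu u=0$ and $|\nabla u|^2=|v|^2-u^2$. Consequently,
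\[
\mu_{r+1}(M_\varepsilon)=n+\varepsilon b_r/c+o(\varepsilon),\qquad 1\le r\le n,
\]
where $b_1\le\dots\le b_n$ are the eigenvalues of the $n\times n$ matrix
\[
B=(n+1)\int_{S^{n-1}}h(\xi)\,\xi\xi^T\,d\sigma(\xi)-I.
\]

Set $j=\lfloor n/2\rfloor$, and let $h\,d\sigma$ tend weakly to the uniform probability measure on $\{e_1,\dots,e_j\}$. The $j$ largest eigenvalues of $B$ then tend to $(n+1)/j-1$, which is greater than $1$. We can therefore fix $h$ so that $b_{n-j+1}>1$. For all sufficiently small $\varepsilon>0$ we obtain
\[
\mu_{n-j+2}(M_\varepsilon)>\lambda_1(M_\varepsilon),
\]
and $n-j+2=\lceil n/2\rceil+2$.
\end{proof}

\end{document}
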